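\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem}
\usepackage[hidelinks]{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{corollary,lemma,claim}
\declaretheorem[sibling=theorem,style=definition]{definition}

\newcommand{\tow}{\operatorname{tow}}
\newcommand{\cur}{\operatorname{cur}}
\newcommand{\nxt}{\operatorname{nxt}}
\newcommand{\Cur}{\operatorname{Cur}}
\newcommand{\Nxt}{\operatorname{Nxt}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Treedepth Threshold for Exponential Local Search in MAX-CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which constraint graphs can force local search to take exponentially many steps for MAX-CSP with valued constraints and a fixed domain size. A step changes one variable and must strictly increase the objective value. It is known that, even on a path, every sequence of such steps to a local optimum can be exponentially long. Cohen, Jeavons, Kaznatcheev, van Marle, and Vazquez Alferez conjectured that bounded treedepth rules this out.

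Our main result proves this conjecture and locates the threshold at treedepth $(1\pm o(1))\log^* n$, where $n$ is the number of variables. At treedepth $d$, a local optimum can be reached from every assignment in $f(d)\cdot n$ steps, for arbitrary weights and arities, where $f(d)$ is a tower of height $d+o(d)$. The tower is necessary: for a fixed domain size, there are trees of depth $\log^* n+O(1)$ on which every sequence of steps to a local optimum is exponentially long, and on which it is PSPACE-complete to determine the local optimum reached.

We obtain the same hardness for paths, and for Max-Cut on graphs of treedepth $O(\log^* n)$ or of bounded bandwidth. For every sufficiently large domain size, this classifies all subgraph-closed classes of constraint graphs.
\end{abstract}

\section{Introduction}

Many hard optimization problems become easy when their variables interact sparsely. If the interactions form a tree, for instance, dynamic programming finds a global optimum. Local search has no such guarantee, since it can only move uphill, one small change at a time. This restriction matters in heuristics, and even more in models of neural networks or of evolution~\cite{SY91,KCJ20}, where no other algorithm is available. One would therefore like to know which structure makes a problem easy for local search itself.

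We study this question for Maximum Constraint Assignment (MCA), that is, for MAX-CSP with valued constraints. A \emph{flip} changes the value of one variable. An \emph{ascent} is a sequence of flips, each strictly increasing the objective value, that ends in a local optimum. As in~\cite{MDT10,HHH26a}, a family of ascents is \emph{exponentially long} if their length is at least $2^{|I|^{\varepsilon}}$ for a fixed $\varepsilon>0$, where $|I|$ is the size of the instance. A class of instances has the \emph{is-exp property} if it contains infinitely many instances with an exponentially long ascent. It has the \emph{all-exp property} if it contains infinitely many instances with an initial assignment from which all ascents are exponentially long. In the latter case no pivot rule can help.

Heimann, Hoang, and Hougardy~\cite{HHH26a} proved the all-exp property for instances with five values per variable whose constraint graph is a path. A structural condition that guarantees short ascents for all domain sizes must therefore exclude long paths, which is the same as bounding the treedepth. Cohen, Jeavons, Kaznatcheev, van Marle, and Vazquez Alferez~\cite{CJKMV26} conjectured, in the setting of Boolean variables, that constant treedepth does guarantee ascents of polynomial length. They proved this for treedepth three, and they showed that already there some ascents are exponentially long.

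Our main result has two parts. The first proves the conjecture, with a linear bound and for every domain size. We write $\tow(0,x)=x$ and $\tow(h+1,x)=2^{\tow(h,x)}$, and $\log^* n$ is the least $h$ with $\tow(h,1)\ge n$.

\begin{restatable}{theorem}{Upper}\label{thm:upper}
Let $I$ be an MCA instance with domain size $r\ge2$ and treedepth at most $d$, and let
\[
f(d,r):=\tow\bigl(d,(2r)^{10d}\bigr).
\]
From every initial assignment there is an ascent that flips each variable at most $f(d,r)$ times. Such an ascent can be computed in time $(f(d,r)\cdot|I|)^{O(1)}$.
\end{restatable}

The second part shows that a tower of this height cannot be avoided. We say that \emph{local search is PSPACE-complete} on a class of instances if the following holds. Every quantified Boolean formula can be transformed in polynomial time into an instance of the class and an initial assignment, such that all ascents end in the same local optimum, and the truth value of the formula can be read off from one designated variable of this local optimum. Predicting the result of local search is then PSPACE-hard for every pivot rule. It is in PSPACE for every rule that runs in polynomial space.

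\begin{restatable}{theorem}{Lower}\label{thm:lower}
There is a constant $C$ such that the following holds for every $r\ge 9216$. Consider the MCA instances with domain size $r$ whose constraint graph is a rooted tree of depth at most $\log^* n+C$, where $n$ is the number of variables. This class has the all-exp property, and local search is PSPACE-complete on it.
\end{restatable}

Fix $r\geq 9216$ and $\varepsilon>0$. Then $f(d,r)\le\tow(d+\log^* d+O(1),1)$, which is at most $\log n$ if $d\le(1-\varepsilon)\log^* n$ and $n$ is large. Hence, at treedepth $(1-\varepsilon)\log^* n$ there is always an ascent of length at most $n\log n$, whereas at treedepth $\log^* n+C$ all ascents may be exponentially long.

PSPACE-hardness of local search is usually inherited through tight PLS-reductions~\cite{PSY90,SY91}. Unless all problems in PLS can be solved in polynomial time, such reductions cannot prove Theorem~\ref{thm:lower}, because its instances are trees and can be solved optimally in polynomial time. We give a direct construction instead. A variable broadcasts bits to its children. To simulate an automaton with $R$ states, it has a few children for every state, and each of them only needs to recognize an address of $\log R$ bits. The children are thus automata with $O(\log R)$ states, and we recurse. Every level of the tree gains one exponential.

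\subsection{Previous work}

Johnson, Papadimitriou, and Yannakakis~\cite{JPY88} introduced the class PLS. Dumrauf and Monien~\cite{DM13} studied $(p,q,r)$-MCA, where $p$ bounds the arity, $q$ bounds the number of occurrences of a variable, and $r$ is the domain size. They proved PLS-completeness for several small triples. The all-exp property was recently established for $(2,2,5)$-MCA~\cite{HHH26a} and for $(3,2,2)$-MCA and $(2,3,2)$-MCA~\cite{HHH26b}. For Max-Cut of maximum degree four, Monien and Tscheuschner~\cite{MT10} proved the all-exp property and the PSPACE-completeness of computing a reachable local optimum. Michel and Scott~\cite{MS23} simplified the all-exp construction.

For Boolean variables, all ascents on trees have at most quadratic length~\cite{KCJ20}, while pathwidth three admits the all-exp property~\cite{KV26}. The all-exp constructions above are chains of gadgets and have treedepth $\Omega(\log n)$. Kaznatcheev~\cite{Kaz24} reviews the situation for treedepth and explains why an upper bound claimed in an earlier version of that paper is false. Cohen et al.~\cite{CJKMV26} showed that Boolean instances have linear shortest ascents if their treedepth is at most three or their vertex cover number is bounded. They also constructed an exponentially long ascent on a graph that consists of triangles sharing one vertex. For bounded vertex cover number, steepest ascent and random ascent are efficient as well~\cite{Kaz26}. The conjecture was open for every treedepth larger than three.

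Our proofs build on ideas from other areas. For reconfiguration problems, where steps need not be improving, Wrochna~\cite{Wro18} showed PSPACE-completeness at bounded bandwidth and tractability at bounded treedepth. Our result for paths is a counterpart of his hardness result. Reducing equivalent sibling subtrees is a standard technique for bounded treedepth~\cite{GH15,Wro18}. Here we merge subtrees instead of deleting them, and our equivalence refines the sign-equivalence of~\cite{KCJ20}. Recursive addressing underlies the tower lower bounds for model checking of Frick and Grohe~\cite{FG04} and Lampis~\cite{Lam14}. In our setting the addresses must be processed by flips that are all forced and all strictly improving. Intermediate states between the values of a variable, which we use for Max-Cut, appear in~\cite{KM24}.

\subsection{Our contributions}

We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. In Section~\ref{sec:paths} we show that the setting of~\cite{HHH26a} admits arbitrary polynomial-space computations once the domain is large enough.

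\begin{restatable}{theorem}{Paths}\label{thm:paths}
There is a constant $r_0$ such that, for every $r\ge r_0$, local search is PSPACE-complete on the instances of $(2,2,r)$-MCA whose constraint graph is a path.
\end{restatable}

This completes the following classification.

\begin{restatable}{corollary}{Classes}\label{cor:classes}
Let $r\ge r_0$ be fixed and let $\mathcal G$ be a class of graphs that is closed under taking subgraphs. Consider the MCA instances with domain size $r$ whose constraint graph is in $\mathcal G$.
\begin{enumerate}[label=(\alph*)]
\item If the components of the graphs in $\mathcal G$ have bounded size, then every ascent has length $O(n)$.
\item If $\mathcal G$ has bounded treedepth but unbounded component size, then the is-exp property holds, but an ascent of length $O(n)$ can be computed from every assignment in polynomial time.
\item If $\mathcal G$ has unbounded treedepth, then the all-exp property holds and local search is PSPACE-complete.
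\end{enumerate}
\end{restatable}

Large domains are not essential for the lower bounds. In Section~\ref{sec:maxcut} we transfer them to Max-Cut, for which the threshold is therefore $\Theta(\log^* n)$.

\begin{restatable}{theorem}{Maxcut}\label{thm:maxcut}
Max-Cut with positive weights and the flip neighborhood has the all-exp property on graphs of treedepth $O(\log^* n)$. Local search is PSPACE-complete on these graphs, and also on graphs of bounded bandwidth.
\end{restatable}

We have not optimized the domain sizes. The ascent in Theorem~\ref{thm:upper} is computed from the structure of the instance, and we make no claim about common pivot rules such as steepest ascent. We also do not settle whether Boolean instances of treewidth two always have short ascents, as conjectured in~\cite{KV26}.

\section{Preliminaries}

An MCA instance consists of variables with a common finite domain and of constraints, each given by a table of integer weights. The objective value of an assignment is the sum of the weights it selects, and it is to be maximized. The \emph{gain} of a flip is the resulting change of the objective value. In the \emph{constraint graph}, two variables are adjacent if they occur in a common constraint. Logarithms have base two, and $[P]$ is $1$ if the statement $P$ is true and $0$ otherwise.

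The \emph{depth} of a rooted forest is the largest number of vertices on a path from a root to a leaf. An \emph{elimination forest} of a graph is a rooted forest on the same vertex set such that every edge of the graph joins a vertex to one of its ancestors. The \emph{treedepth} is the least depth of an elimination forest. The treedepth of an instance is that of its constraint graph.

\paragraph{A PSPACE-complete problem.}
Fix a Turing machine that evaluates quantified Boolean formulas in linear space and writes the answer into its last tape cell. Its configurations evolve by a local rule. Hence there are an alphabet $\Gamma=\{0,1\}^{\gamma}$, a symbol $\#\in\Gamma$, and a map $g\colon\Gamma^3\to\Gamma$ with the following property. Every formula can be translated in polynomial time into a word $a_1(0)\cdots a_m(0)$ over $\Gamma$ such that the evolution
\begin{equation}\label{eq:ca}
a_j(t+1)=g\bigl(a_{j-1}(t),a_j(t),a_{j+1}(t)\bigr)\quad(1\le j\le m),
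\end{equation}
with $a_j(t)=\#$ for all other $j$, reaches a fixed point whose last bit is the truth value of the formula. Throughout we put $k:=\gamma m$. As there are only $2^k$ words of length $m$, the fixed point is reached by time $2^k-1$.

\paragraph{Clocked instances.}
All our lower bounds have the same form. We are given a tree with at least two vertices, which are the variables. Every variable has its own finite domain. Every value has an integer weight and a \emph{phase} in $\Z_\mu$, for some $\mu\ge3$. For every edge, certain pairs of values are \emph{permitted}, and each permitted pair has an integer weight. An assignment is \emph{admissible} if all edges carry permitted pairs. A flip between admissible assignments is \emph{forward} if it increases the phase of the variable by one, \emph{backward} if it decreases the phase by one, and \emph{neutral} otherwise. Let $H_v(x)$ be the weight of the value $x_v$ plus the weights on the edges at $v$.

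\begin{definition}
Such data, together with an admissible initial assignment, form a \emph{clocked instance} if there are functions $h_v$ such that the following holds for every assignment $x$ that is reachable by forward flips.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item If a forward flip of $v$ turns $x$ into $x'$, then $H_v(x)=h_v(x_v)$ and $H_v(x')=h_v(x_v)+1$.
\item If a backward flip of $v$ turns $x$ into $x'$, then $H_v(x')=h_v(x'_v)$ and $H_v(x)=h_v(x'_v)+1$.
\item Every neutral flip at $x$ has gain $0$.
\item No two adjacent variables both have a forward flip at $x$.
\end{enumerate}
A \emph{run} is a maximal sequence of forward flips from the initial assignment.
\end{definition}

In particular, forward flips have gain $1$ and backward flips have gain $-1$. The functions $h_v$ and condition (C4) are needed only for Max-Cut.

\begin{lemma}\label{lem:mca}
A clocked instance with domains of size at most $r$ can be turned in polynomial time into an MCA instance with domain size $r$ and one binary constraint per edge, whose ascents from the initial assignment are exactly the runs.
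\end{lemma}

\begin{proof}
Pad every domain to size $r$ with values that occur in no permitted pair. Give all pairs that are not permitted the weight $-W$, where $W$ exceeds twice the sum of the absolute values of all other weights. Add the weights of the values of each variable to one incident constraint. A flip from an admissible to an inadmissible assignment now has negative gain. By (C1)--(C3), the improving flips are exactly the forward flips.
\end{proof}

\section{Bounded treedepth admits ascents of linear length}\label{sec:upper}

The weights of an instance can be arbitrary, so it need not have any symmetry. However, a small subtree can exhibit only few patterns of improving flips. Subtrees with the same pattern can be moved in parallel, and then they act on their ancestors like a single subtree with added weights.

\Upper*

\begin{proof}
Fix an elimination forest of depth at most $d$. The variables of a constraint are pairwise adjacent, so they lie on one path from a root to a leaf. Assigning each constraint to its deepest variable, we write the objective as $\sum_v F_v$, where $F_v$ is a table with at most $r^d$ entries that depends on $v$ and its ancestors. Let $T_u$ be the subtree rooted at $u$. The gain of a flip in $T_u$ depends only on the tables $F_v$ with $v\in T_u$, and on the values of $T_u$ and of the ancestors of $u$.

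Call two siblings $u,u'$ \emph{twins} if there is an isomorphism $\varphi\colon T_u\to T_{u'}$ of rooted trees with the following two properties. First, $v$ and $\varphi(v)$ have the same initial value for all $v\in T_u$. Second, at every assignment $x$ that is \emph{symmetric}, meaning that $x_v=x_{\varphi(v)}$ for all $v\in T_u$, a flip of $v\in T_u$ is improving if and only if the flip of $\varphi(v)$ to the same value is improving. To \emph{merge} the twins, we identify each $\varphi(v)$ with $v$ and add its table to $F_v$.

\begin{claim}[Merging]\label{cl:merge}
If the merged instance has an ascent from its initial assignment that flips each variable at most $b$ times, then so does the original instance.
\end{claim}

\begin{proof}
Assignments of the merged instance correspond to symmetric assignments of the original one, with the same objective value. A flip outside $T_u$ has the same gain in both instances. The gain of a flip of $v\in T_u$ in the merged instance is the sum of the gains of the corresponding flips of $v$ and $\varphi(v)$. These two gains are both positive or both nonpositive.

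An improving flip of $v$ in the merged instance can therefore be replaced by a flip of $v$ followed by a flip of $\varphi(v)$. Both are improving, because no table involves both $T_u$ and $T_{u'}$. For the same reasons, a local optimum of the merged instance corresponds to a local optimum of the original one.
\end{proof}

\begin{claim}[Counting]\label{cl:count}
Let $\sigma\ge\max\{4,r^d\}$ be an integer. Among any set of pairwise non-twin siblings, at most $2^{3\sigma^4}$ have a subtree with at most $\sigma$ vertices.
\end{claim}

\begin{proof}
Number the vertices of each such subtree. Record for each number its parent and its initial value, or that it is unused. There are at most $(\sigma^2+1)^{\sigma}\le2^{2\sigma^2}$ records. Fix one of them.

The tables of the subtree have $D\le\sigma^2$ entries in total. Consider all pairs consisting of an assignment of the subtree and its ancestors and a flip in the subtree. Their number is
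\[
M\le r^{d}\cdot r^{\sigma}\cdot\sigma r\le\sigma^{\sigma+3}<2^{2\sigma^2}.
\]
For each pair, the gain is a linear form in the $D$ entries, and this form depends only on the record and the pair.

Any $D+1$ of the forms satisfy a linear relation $\sum_i\alpha_i\ell_i=0$ in which some $\alpha_i$ is positive. It is then impossible that $\ell_i>0$ holds exactly for the indices with $\alpha_i>0$. Thus the possible sets of positive forms have VC-dimension at most $D$. By the Sauer--Shelah lemma~\cite{Sau72}, there are at most $(M+1)^D\le2^{2\sigma^4}$ such sets. Siblings with the same record and the same set of positive forms are twins, and $2\sigma^2+2\sigma^4\le3\sigma^4$.
\end{proof}

Now process the vertices from the leaves upwards, and at each vertex merge twin children until none remain. Let
\[
\sigma_1:=\max\{4,r^d\},\qquad \sigma_{h+1}:=2^{\sigma_h^5}.
\]
By induction on $h$, a processed subtree of depth at most $h$ has at most $\sigma_h$ vertices. This is clear for $h=1$, and Claim~\ref{cl:count} gives the bound $1+\sigma_h2^{3\sigma_h^4}\le\sigma_{h+1}$ for depth $h+1$.

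In the end, every tree of the forest has at most $\sigma_d$ variables. Different trees share no table, so every ascent makes fewer than $r^{\sigma_d}\le\sigma_{d+1}$ flips in each tree. Undoing the merges with Claim~\ref{cl:merge}, we obtain an ascent of $I$ that flips each variable at most $\sigma_{d+1}$ times. The numbers $\tau_h:=10\sigma_h^5$ satisfy $\tau_1\le(2r)^{10d}$ and $\tau_{h+1}\le2^{\tau_h}$. Hence $\sigma_{d+1}\le\tau_{d+1}\le f(d,r)$.

An elimination forest of depth at most $d$ can be found in time $2^{O(d^2)}n$~\cite{RRSS14}. Each twin test tries at most $\sigma_d!\le f(d,r)$ bijections and, for each of them, a number of assignments and flips that is polynomial in $f(d,r)$. There are polynomially many tests, which gives the stated running time.
\end{proof}

\section{The all-exp property for trees of depth \texorpdfstring{$\log^* n+O(1)$}{log* n + O(1)}}\label{sec:lower}

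The twins of the previous section arise because a small subtree cannot tell itself apart from many siblings. We now construct subtrees that can do so as well as the counting argument allows.

\Lower*

\begin{proof}
Given a word $a_1(0)\cdots a_m(0)$, we construct a clocked instance with phases in $\Z_3$ that carries out the evolution~\eqref{eq:ca}. We first describe the tree and the intended values of all variables. We then define the permitted pairs and the weights, and show that they force the intended behavior.

\paragraph{Machines.}
A \emph{machine} is a deterministic finite automaton with input alphabet $\{0,1\}$ in which every state $q$ has a \emph{display}
\[
\bigl(\rho(q),\cur(q),\nxt(q)\bigr)\in\Z_3\times\{0,1,*\}^2 .
\]
We require $\rho=0$ in the initial state, and
\begin{equation}\label{eq:display}
\rho(q')=\rho(q)+1,\qquad \cur(q')=\nxt(q)
\end{equation}
for every transition from $q$ to $q'$. If the machine is in state $q$ after $t$ input bits, we say that it \emph{announces} $\cur(q)$ for time $t$ and $\nxt(q)$ for time $t+1$. By~\eqref{eq:display} these two descriptions agree. The symbol $*$ stands for silence.

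It suffices to specify an automaton that computes its announcement for time $t+1$ from the first $t$ input bits, together with an announcement for time $0$. Storing the previous announcement and $t\bmod3$ turns it into a machine with nine times as many states.

\paragraph{The tree and the intended values.}
Each inner variable $v$, including the root, has values $(\pi,u)$, where $\pi$ is the phase and $u$ is a \emph{word}. One bit of the word is its \emph{signal}. We will define words $u_v(0),\dots,u_v(T_v)$, and the \emph{intended value} of $v$ after $t$ flips is $(t\bmod3,u_v(t))$.

Every child $c$ of $v$ that is not a leaf simulates a machine. The input of this machine consists of the signals of $u_v(1),u_v(2),\dots$. The child may be \emph{wired} to one bit position of the word of $v$, and it has an integer \emph{rank} $\kappa_c$, which is $0$ unless stated otherwise. Every child $c$, leaf or not, makes $L_c$ flips for each flip of $v$, so $T_c=L_cT_v$. There are four kinds of variables.

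\medskip\noindent\emph{The root.}
Its word consists of the signal only. Let $N:=k+\gamma m$. For $0\le\tau<2^k$, let $z^\tau=z^\tau_0\cdots z^\tau_{N-1}$ consist of the $k$ binary digits of $\tau$, least significant first, followed by $a_1(\tau)\cdots a_m(\tau)$. The word of the root at time $\tau N+j$ is $z^\tau_j$, and its last time is $T:=N2^k-1$. Its children simulate the following machines.
\begin{itemize}
\item For $0\le j<N$, a wired \emph{speaker} announces $z^\tau_j$ for each time $\tau N+j$ and is silent otherwise. For time $T+1$ the counter wraps around, and speaker $0$ announces $0$.
\item For $0\le j<N$, an unwired \emph{clock} of rank $j$ announces $[t\equiv j \pmod N]$ for time $t$.
\item For $0\le b<k$, an unwired machine of rank $N2^b$ announces digit $b$ of $\tau$ for all times $\tau N,\dots,\tau N+N-1$.
\item A wired \emph{stopper} announces $1$ for time $T+1$ and is silent before.
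\end{itemize}
Each bit of $z^{\tau+1}$ is determined by a constant number of bits of $z^\tau$, or by one digit of $\tau$ and the conjunction of the lower digits. The stopper needs the conjunction of all digits. Thus each machine only needs $t\bmod N$ and a constant number of further bits, and it has $O(m)$ states.

\medskip\noindent\emph{Large variables.}
Let $v$ simulate a machine with $R>1024$ states. Encode the states by strings of $\ell:=\lceil\log R\rceil$ bits, and put $L_v:=\ell+1$. A word of $v$ consists of the signal, a flag, and a display. As there are $27$ displays, a word has seven bits. We call it a \emph{reading word} if its flag is $1$. Write $\langle s\rangle$ for the display of a state $s$. The initial word is $(0,0,\langle s_0\rangle)$, where $s_0$ is the initial state. When the machine reads $\beta$ and moves from $s$ to $s'=s'_1\cdots s'_\ell$, the next $L_v$ words are
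\begin{equation}\label{eq:job}
(\beta,1,\langle s\rangle),\quad
(s'_1,0,\langle s\rangle),\ \dots,\ (s'_{\ell-1},0,\langle s\rangle),\quad
(s'_\ell,0,\langle s'\rangle).
\end{equation}
So $v$ passes the input bit on to its children and then broadcasts the new state. Its children simulate the following machines.
\begin{itemize}
\item For every state $s$ and every position $i\in\{1,\dots,7\}$, a \emph{speaker} $(s,i)$ is wired to position $i$. For every transition that starts in $s$, it announces bit $i$ of each word in~\eqref{eq:job}, except for the signal $\beta$ of the reading word. If $s=s_0$, it also announces bit $i$ of the initial word. It is silent otherwise.
\item For $0\le j<L_v$, an unwired \emph{clock} of rank $j$ announces $[t\equiv j\pmod{L_v}]$ for time $t$.
\end{itemize}
Speaker $(s,i)$ stores $t\bmod L_v$ and three bits. These record whether the current transition starts in $s$, the last input bit $\beta$, and whether the part of $s'$ broadcast so far agrees with $s$. At the end of a transition the third bit replaces the first. This information determines the next announcement, since $s$ and $\beta$ determine all of~\eqref{eq:job}. Hence $v$ has at most $8R$ children, and their machines have at most
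\[
\lambda(R):=72\bigl(\lceil\log R\rceil+1\bigr)<R
\]
states. We continue recursively.

\medskip\noindent\emph{Small variables.}
Let $v$ simulate a machine with at most $1024$ states. Its words contain the whole state, and hence also its display. They are the reading words $(\beta,1,s)$ and the words $(0,0,s)$. The initial word is $(0,0,s_0)$. We put $L_v:=2$, and a transition from $s$ to $s'$ on input $\beta$ produces the words $(\beta,1,s)$ and $(0,0,s')$. The only child of $v$ is a leaf.

\medskip\noindent\emph{Leaves.}
A leaf $c$ has the same domain and the same intended values as its parent, and $L_c:=1$. For a leaf, $\rho$ denotes its phase.

\medskip
The largest domains are those of small variables and leaves. They have at most $3\cdot3\cdot1024=9216$ values.

\paragraph{Permitted pairs.}
Every value of a child $c$ of $v$ determines two sets $\Cur$ and $\Nxt$ of words of $v$. If $c$ is wired to position $i$ and displays $\cur\ne*$, then $\Cur$ consists of the words whose bit $i$ equals $\cur$. If $c$ is unwired or displays $\cur=*$, then $\Cur$ consists of all words. The set $\Nxt$ is defined in the same way from $\nxt$. If $c$ is a leaf holding the word $z$, then $\Cur=\{z\}$, and $\Nxt$ consists of the words that may follow $z$. These are $(0,1,s)$ and $(1,1,s)$ if $z=(0,0,s)$, and $(0,0,s')$ if $z=(\beta,1,s)$ and $s$ moves to $s'$ on input $\beta$.

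A value of $c$ is permitted together with the value $(\pi,u)$ of $v$ in exactly two cases.
\begin{description}
\item[$c$ is idle:] $\rho=\pi$ and $u\in\Cur$. If $c$ is not a leaf, its word must not be a reading word.
\item[$c$ is busy:] $\rho=\pi-1$ and $u\in\Nxt$. If $c$ is not a leaf and holds a reading word, its signal must equal the signal of $u$.
\end{description}

\paragraph{Weights.}
From the leaves upwards, define
\[
\Lambda_v:=1+\sum_{c\text{ child of }v}K_c,\qquad K_v:=L_v\Lambda_v ,
\]
where $K_v$ is not needed for the root. So $K_v$ is the number of flips in the subtree of $v$ that one flip of its parent is meant to cause. For a child $c$ of $v$, put $w_c:=\Lambda_v\kappa_c$. The weights are as follows, where $\cur$ and $\nxt$ refer to the display of $c$, and terms containing $w_c$ are absent for leaves:
\[
\begin{array}{l|l}
\text{object}&\text{weight}\\\hline
\text{value of }c& w_c[\cur=1],\ \text{plus $2$ if $c$ is small and holds a reading word}\\
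\text{edge }vc,\ c\text{ idle}&0\\
\text{edge }vc,\ c\text{ busy}& w_c\bigl([\nxt=1]-[\cur=1]\bigr)-K_c
\end{array}
\]
The values of the root have weight $0$. Initially, every variable has its intended value after $0$ flips.

\begin{claim}[Size]\label{cl:size}
The tree has depth at most $\log^* m+O(1)$. It has between $m$ and $O(m^3)$ vertices, and the instance can be constructed in time polynomial in $m$.
\end{claim}

\begin{proof}
For $x\ge64$ we have $\lambda(200x)\le200\log x$. Starting from a machine with $R$ states, the number of states is therefore at most $12800$ after at most $\log^* R$ levels. Since $\lambda(\lambda(12800))=864$, it is at most $1024$ two levels later. As $R=O(m)$ for the children of the root, the depth bound follows.

Let $S(R)$ be the maximum size of a subtree that simulates a machine with at most $R$ states. For $R>1024$ we have $S(R)\le1+8R\,S(\lambda(R))$, and $\lambda(R)=O(\log R)$. Hence $S(R)=O(R^2)$ by induction. The same argument gives $K_v=O(R^2)$. The root has $\Theta(m)$ children, and all weights have $O(m)$ bits.
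\end{proof}

The intended value of a child $c$ after $t'$ flips has \emph{age} $\lfloor t'/L_c\rfloor$. The age is the number of flips of the parent that $c$ has completely processed. It determines $\rho$, $\Cur$, $\Nxt$, and the display, and $\rho$ is the age modulo $3$.

\begin{claim}[Announcements]\label{cl:ann}
Let $v$ be an inner variable and $0\le t\le T_v$.
\begin{enumerate}[label=(\alph*)]
\item For each child of $v$, choose its set $\Cur$ of age $t$ or, if $t\ge1$, its set $\Nxt$ of age $t-1$. Then $u_v(t)$ lies in all chosen sets. Any other word with this property differs from $u_v(t)$ only in the signal, and can exist only if $u_v(t)$ is a reading word.
\item Consider the words that lie in the sets $\Nxt$ of age $t$ of all children. If $v$ is the root and $t=T$, there is no such word. If $v$ is not the root and $L_v$ divides $t$, each such word is a reading word with the same display as $u_v(t)$.
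\end{enumerate}
\end{claim}

\begin{proof}
For a small variable, this is the definition of the two sets of its leaf. Otherwise, both choices in (a) give the set described by the announcement for time $t$. Every bit of $u_v(t)$, except for the signal of a reading word, is announced correctly by one speaker, and all other children wired to that position are silent. This proves (a). In (b), speaker $0$ and the stopper of the root contradict each other at time $T+1$. For a large variable, the speakers of the current state announce the flag and the display of the first word in~\eqref{eq:job}.
\end{proof}

Call a vector $\mathbf t=(t_v)_v$ with $0\le t_v\le T_v$ \emph{consistent} if
\[
L_c(t_v-1)\le t_c\le L_ct_v
\]
for every child $c$ of every variable $v$. Let $x(\mathbf t)$ be the assignment that gives each $v$ its intended value after $t_v$ flips. In $x(\mathbf t)$, a child $c$ has age $t_v$ if $t_c=L_ct_v$, and age $t_v-1$ otherwise. Reading words of large and small variables occur only in the second case, and they carry the signal of $u_v(t_v)$. By Claim~\ref{cl:ann}(a), the assignment $x(\mathbf t)$ is therefore admissible, and $c$ is idle exactly if $t_c=L_ct_v$.

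\begin{claim}[Flips]\label{cl:flips}
Let $\mathbf t$ be consistent. The following holds at $x(\mathbf t)$.
\begin{enumerate}[label=(\alph*)]
\item A variable $v$ has a forward flip if and only if all its children are idle and either $v$ is busy, or $v$ is the root and $t_v<T$. This flip is unique. It leads to $x(\mathbf t')$, where $\mathbf t'$ is the consistent vector obtained by increasing $t_v$ by one.
\item If an inner variable $v$ has a backward flip, then all its children are busy. The flip leads to the intended value of $v$ after $t_v-1$ flips, and afterwards $v$ is busy unless it is the root.
\item Inner variables have no neutral flips.
\end{enumerate}
\end{claim}

\begin{proof}
A leaf can increase its phase only if it is busy, and it must then copy the word of its parent. This is (a) for leaves. Let $v$ be an inner variable, let $p$ be its parent if it has one, and let $\pi'$ be the phase of $v$ after a flip to an admissible assignment. Every child has age $t_v$ or $t_v-1$, and its age must be congruent to $\pi'$ or $\pi'-1$ modulo $3$.

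Suppose $\pi'\equiv t_v+1$. Then all children have age $t_v$, so they are idle, and the new word lies in all their sets $\Nxt$. By Claim~\ref{cl:ann}(b), this is impossible if $v$ is the root and $t_v=T$. It is also impossible if $v$ is idle, since $v$ would then remain idle and hold a reading word. In the remaining cases, Claim~\ref{cl:ann}(a) shows that the new word is $u_v(t_v+1)$, up to the signal of a reading word. The edge to $p$ forces this signal to its intended value. Conversely, under the conditions in (a), the vector $\mathbf t'$ is consistent, so $x(\mathbf t')$ is admissible. This proves (a).

Suppose $\pi'\equiv t_v-1$. Then all children have age $t_v-1$, so they are busy and $t_v\ge1$. By Claim~\ref{cl:ann}(a), the new word is $u_v(t_v-1)$, up to the signal of a reading word. If $v$ is not the root, the corresponding age is $t_p-1$ or $t_p-2$. The edge to $p$ excludes the second case. Thus $v$ is busy, and that edge again forces the intended signal. This proves (b).

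Suppose $\pi'\equiv t_v$. By Claim~\ref{cl:ann}(a), only the signal of a reading word could change, and it is fixed by the edge to $p$. This proves (c).
\end{proof}

\begin{claim}[Gains]\label{cl:gains}
The instance is clocked.
\end{claim}

\begin{proof}
By Claim~\ref{cl:flips}(a), every assignment reachable by forward flips has the form $x(\mathbf t)$ with $\mathbf t$ consistent. A forward flip of a parent requires its child to be idle, and a forward flip of the child requires it to be busy. This gives (C4). For a leaf, $H_v$ is $-1$ if it is busy and $0$ if it is idle, so (C1)--(C3) hold with $h_v=-1$. For inner variables, (C3) follows from Claim~\ref{cl:flips}(c).

Consider the forward flip of an inner variable $v$ from time $t$ to time $t+1$. Before the flip, the edges to its children have weight $0$. If $v$ is the root, then $H_v=0$, and we put $h_v:=0$. Otherwise $v$ is busy, and
\[
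H_v=w_v[\nxt=1]-K_v+2\,[v\text{ is small and holds a reading word}].
\]
This depends only on the value of $v$, and we take it as $h_v$.

Let $\theta(t):=t$ if $v$ is the root and $\theta(t):=t\bmod L_v$ otherwise. If $v$ is the root or large, the ranks of the children that announce $1$ for time $t$ add up to $\theta(t)$. After the flip, the edges to the children thus have total weight
\begin{equation}\label{eq:children}
\Lambda_v\bigl(\theta(t+1)-\theta(t)\bigr)-(\Lambda_v-1).
\end{equation}
If $v$ is small, then $\Lambda_v=2$, and $v$ holds a reading word exactly at odd times. So~\eqref{eq:children} is also correct in this case, provided that we include in it the change of the extra weight $2$.

If $\theta(t+1)=\theta(t)+1$, then~\eqref{eq:children} equals $1$, and no other weight changes. Otherwise $\theta$ drops from $L_v-1$ to $0$, and~\eqref{eq:children} equals $1-L_v\Lambda_v=1-K_v$. In this case the machine of $v$ moves from a state $s$ to a state $s'$, and $v$ becomes idle. The remaining part of $H_v$ changes from $w_v[\nxt(s)=1]-K_v$ to $w_v[\cur(s')=1]$. By~\eqref{eq:display}, this is an increase of $K_v$. In both cases the gain is $1$, which proves (C1).

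The computation used only the values of $v$, the phase of its parent, and the ages of its children. By Claim~\ref{cl:flips}(b), a backward flip of $v$ is the reverse of a step with the same data. This proves (C2).
\end{proof}

It remains to determine the runs. If some variable is busy, then a deepest busy variable has a forward flip. If none is busy, then the root has a forward flip unless it has made $T$ flips. Every run therefore ends in the assignment with $t_v=T_v$ for all $v$, and its length is at least $T\ge2^m$. The final signal of the root is the last bit of $a_m(2^k-1)$, which is the truth value of the formula. The theorem follows from Lemma~\ref{lem:mca} and Claim~\ref{cl:size}.
\end{proof}

For large $d$, the choice $m=\tow(d-O(1),1)$ gives instances of treedepth at most $d$ in which the root is flipped at least $2^m$ times. Thus, for $r\ge9216$, any function that can replace $f(d,r)$ in Theorem~\ref{thm:upper} is at least a tower of height $d-O(1)$.

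\section{Local search on paths is PSPACE-complete}\label{sec:paths}

On a path no addresses are needed. A binary counter sends waves along a tape, and each wave performs one step of the evolution~\eqref{eq:ca}.

\Paths*

\begin{proof}
We construct a clocked instance with phases in $\Z_8$ on the path
\[
z_k,\ z_{k-1},\ \dots,\ z_1,\ y_1,\ y_2,\ \dots,\ y_{m+1},
\]
and we write $z_0:=y_1$. The value of $z_i$, for $i\ge1$, is just its phase, and $z_k$ has only the phases $0$ and $1$. A value of $y_j$ consists of a phase and a triple in $\Gamma^3$. The first two entries of $y_1$ and the third entry of $y_{m+1}$ are fixed to $\#$. After $t$ flips, $y_j$ is meant to hold the triple
\begin{equation}\label{eq:triple}
\bigl(a_{j-2}(t),a_{j-1}(t),a_j(t)\bigr).
\end{equation}
Initially all phases are $0$, and the triples are those for $t=0$.

Writing $\pi$ for the phase, define modulo $8$
\[
\delta_i:=\pi(z_{i-1})-2\pi(z_i)\quad(1\le i\le k),\qquad
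\varepsilon_j:=\pi(y_j)-\pi(y_{j+1})\quad(1\le j\le m).
\]
The edge $z_iz_{i-1}$ permits $\delta_i\in\{0,1,2\}$ and has weight $w_i\delta_i$, where $w_1:=m+1$ and $w_{i+1}:=2w_i+1$. The value $1$ of $z_k$ has weight $w_{k+1}$, and all other values have weight $0$. The edge $y_jy_{j+1}$ has weight $-(m+1-j)\varepsilon_j$. If the triples on this edge are $(p,q,s)$ and $(p',q',s')$, it permits two cases:
\[
\varepsilon_j=0\ \text{ and }\ (p',q')=(q,s),\qquad\text{or}\qquad
\varepsilon_j=1\ \text{ and }\ s=g(p',q',s').
\]

A flip between admissible assignments changes the phase by at most one. This is clear for $z_k$, and for $y_j$ it follows from an incident edge $y_jy_{j\pm1}$. For $1\le i<k$, the condition on $\delta_{i+1}$ bounds the change of $z_i$ by two. A change by $\pm2$ would shift $\delta_i$ by $4$, which is not permitted. Since weights depend only on phases, (C3) follows. The forward flips are as follows:
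\[
\begin{array}{l|l|l}
\text{variable}&\text{condition before the flip}&\text{gain}\\\hline
z_k&\delta_k=2,\ \pi(z_k)=0&w_{k+1}-2w_k=1\\
z_i\ (1\le i<k)&\delta_i=2,\ \delta_{i+1}\le1&w_{i+1}-2w_i=1\\
y_1&\delta_1\le1,\ \varepsilon_1=0&w_1-m=1\\
y_j\ (2\le j\le m)&\varepsilon_{j-1}=1,\ \varepsilon_j=0&(m+2-j)-(m+1-j)=1\\
y_{m+1}&\varepsilon_m=1&1
\end{array}
\]
The conditions for adjacent variables exclude each other, which gives (C4). Before a forward flip of $z_i$ with $0\le i<k$, the number $\delta_{i+1}\in\{0,1\}$ is the parity of $\pi(z_i)$. All other relevant differences are fixed by the table. Thus $H_v$ before a forward flip depends only on the value of $v$. This holds at every admissible assignment, so both (C1) and (C2) follow.

Along a run, the relations defining $\delta_i$ and $\varepsilon_j$ hold over the integers for the numbers of flips made so far. Suppose $y_j$ makes its flip number $t+1$. Its left neighbor on the tape has then made $t+1$ flips and determines the first two entries of the new triple. Its right neighbor has made $t$ flips and determines the third. At the ends of the tape the missing entries are fixed to $\#$. By induction, the new triple is~\eqref{eq:triple} for time $t+1$, and this triple is permitted. In particular, the conditions in the table are also sufficient for a forward flip.

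At the end of a run all $\varepsilon_j$ are $0$, as otherwise the largest $j$ with $\varepsilon_j=1$ would give a forward flip of $y_{j+1}$. The table then shows in turn that $\delta_1=\dots=\delta_k=2$ and that $z_k$ has flipped once. Hence every $y_j$ has flipped exactly $3\cdot2^k-2\ge2^k$ times. The final assignment is unique, and the second entry of $y_{m+1}$ contains the truth value of the formula. Lemma~\ref{lem:mca} completes the proof, with $r_0:=8|\Gamma|^3$.
\end{proof}

\Classes*

\begin{proof}
In case (a), an ascent visits each of the boundedly many assignments of a component at most once.

In case (b), the short ascent is given by Theorem~\ref{thm:upper}. Graphs of bounded treedepth have no long paths, so their large components contain vertices of large degree. Hence $\mathcal G$ contains all stars. Cohen et al.~\cite{CJKMV26} construct, for each $\ell$, a Boolean instance with $O(\ell)$-bit weights and an ascent of length $10\cdot2^\ell-9$, whose constraint graph consists of $2\ell$ triangles sharing one vertex. Combining the two other variables of each triangle into one variable with four values gives an instance on a star. After padding the domains, the same flips are still improving and can be extended to an ascent.

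In case (c), note that a depth-first search forest is an elimination forest. Thus $\mathcal G$ contains arbitrarily long paths, and hence all paths. The claim follows from Theorem~\ref{thm:paths}, whose instances have only exponentially long ascents from their initial assignments.
\end{proof}

\section{The lower bounds hold for Max-Cut}\label{sec:maxcut}

We represent every value by one Boolean variable. A forward flip is carried out in two steps: the new value is switched on, and then the old value is switched off. The functions $h_v$ allow us to split the gain evenly between these two steps.

\Maxcut*

\begin{proof}
Take a clocked instance from Section~\ref{sec:lower} or~\ref{sec:paths}, with domains of constant size at most $r$. Let $U_v(a)$ be the weight of a value and $E_{uv}(a,b)$ the weight of a permitted pair. Subtracting a constant from all edge weights only shifts the functions $h_v$, so we may assume $E_{uv}\le0$. For two values of the same variable, write $a\to b$ if the phase of $b$ is one larger than the phase of $a$.

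Introduce a bit $\xi_{v,a}$ for every value $a$ of every variable $v$, and let $s_v:=\sum_a\xi_{v,a}$. Two distinct bits are in \emph{conflict} if they belong to adjacent variables and their values are not permitted together, or if they belong to the same variable and their values are not related by $\to$ in either direction. Define
\begin{align*}
B(\xi):={}&2\sum_{v,a}U_v(a)\,\xi_{v,a}
+2\sum_{uv}\ \sum_{(a,b)\text{ permitted}}E_{uv}(a,b)\,\xi_{u,a}\xi_{v,b}
-\sum_v\sum_{a\to b}\bigl(2h_v(a)+1\bigr)\xi_{v,a}\xi_{v,b}\\
&-W\sum_{\{\xi',\xi''\}\text{ in conflict}}\xi'\xi''
-W\sum_v\frac{(s_v-1)(s_v-2)}2 ,
\end{align*}
where $W$ exceeds the sum of the absolute values of all coefficients in the first line. The second line is never positive. It vanishes exactly if no two conflicting bits are on and $s_v\in\{1,2\}$ for all $v$.

Let $x$ be reachable by forward flips, and let $S$ be a set of forward flips at $x$ of distinct variables. By (C4), these variables are pairwise non-adjacent. Let $\xi(x,S)$ be the bit vector in which exactly the values of $x$ and the target values of $S$ are on. The second line of $B$ vanishes at $\xi(x,S)$. Initially $S=\emptyset$ and $x$ is the initial assignment.

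\begin{claim}[Improving bit flips]\label{cl:bits}
The improving flips at $\xi(x,S)$ are exactly those that add a forward flip to $S$, and those that complete a flip in $S$ by switching off its old value.
\end{claim}

\begin{proof}
By the choice of $W$, we only need to consider flips after which the second line of $B$ still vanishes.

Let $v$ have a flip from $a$ to $b$ in $S$. Only its two active bits can then change, and each neighbor of $v$ has exactly one active bit. By (C1), switching off $a$ gains $-2h_v(a)+(2h_v(a)+1)=1$. Switching off $b$ gains $-2(h_v(a)+1)+(2h_v(a)+1)=-1$.

Let $v$ have no flip in $S$, and let $a=x_v$. The only possible change is to switch on a value $b$ that creates no conflict. Changing $x_v$ to $b$ is then a forward or backward flip, leading to an admissible assignment $x'$. If it is forward, then by (C4) no neighbor of $v$ has a flip in $S$, and the gain is $2H_v(x')-(2h_v(a)+1)=1$. Conversely, by (C4), every forward flip of $v$ can be added without a conflict. If the flip is backward, second active bits of neighbors can only lower the gain, because $E_{uv}\le0$. By (C2), the gain is at most $2H_v(x')-(2h_v(b)+1)=-1$.
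\end{proof}

Completing one flip of $S$ leaves the others available, as the variables are non-adjacent. So every ascent for $B$ stays among the vectors $\xi(x,S)$. Its completed flips form a run, and it is twice as long as this run.

It remains to express $B$ as a cut function. For bits,
\[
\frac{(s_v-1)(s_v-2)}2=\sum_{\{a,b\}}\xi_{v,a}\xi_{v,b}-s_v+1 ,
\]
so every quadratic coefficient of $B$ is nonpositive. For $c>0$ we have
\[
-2c\,\xi'\xi''=c\,[\xi'\ne\xi'']-c\,\xi'-c\,\xi''.
\]
Up to a constant, $2B$ is therefore a cut function with positive integer weights plus linear terms $\alpha\xi'$. For each such term with $\alpha\ne0$, attach to $\xi'$ a path $\xi',p,p'$ with edge weights $|\alpha|$ and $|\alpha|+1$. Initially let $p=0$ if $\alpha>0$ and $p=1$ otherwise, and let $p'=1-p$. Neither $p$ nor $p'$ ever has an improving flip, and the edge $\xi'p$ contributes $\alpha\xi'$ up to a constant.

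If the clocked instance is a tree of depth $h$, the resulting graph has treedepth at most $rh+2$: replace each variable by a chain of its bits and append the attached paths. If it is a path, listing the at most $3r$ vertices of each variable consecutively shows that the bandwidth is less than $6r$. Since the final phase of the designated variable is known, and in the tree instance its word is a single bit, one vertex of the cut gives the truth value. In the path instance the same holds if the Turing machine is chosen to erase its tape before it writes the answer, so that there are only two possible final values. The theorem follows.
\end{proof}

\section*{Statement on usage of generative AI}
The constructions, the proofs, and the text of this paper were produced by an AI system. The proofs have not been checked by a proof assistant.

\begin{thebibliography}{99}

\bibitem{CJKMV26}
D.~A. Cohen, P.~G. Jeavons, A.~Kaznatcheev, M.~van Marle, and S.~Vazquez Alferez.
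Binary constraints on one additional variable can create exponential ascents for local search.
arXiv:2605.12425, 2026.

\bibitem{DM13}
D.~Dumrauf and B.~Monien.
On the PLS-complexity of maximum constraint assignment.
\emph{Theoretical Computer Science}, 469:24--52, 2013.

\bibitem{FG04}
M.~Frick and M.~Grohe.
The complexity of first-order and monadic second-order logic revisited.
\emph{Annals of Pure and Applied Logic}, 130:3--31, 2004.

\bibitem{GH15}
J.~Gajarsk\'y and P.~Hlin\v{e}n\'y.
Kernelizing MSO properties of trees of fixed height, and some consequences.
\emph{Logical Methods in Computer Science}, 11(1), 2015.

\bibitem{HHH26a}
S.~Heimann, H.~P. Hoang, and S.~Hougardy.
Exponential local search in bounded-occurrence MAX-CSP.
arXiv:2610.16898, 2026.

\bibitem{HHH26b}
S.~Heimann, H.~P. Hoang, and S.~Hougardy.
Closing all-exp gaps in local search for the traveling salesman problem and maximum constraint assignment.
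arXiv:2610.31513, 2026.

\bibitem{JPY88}
D.~S. Johnson, C.~H. Papadimitriou, and M.~Yannakakis.
How easy is local search?
\emph{Journal of Computer and System Sciences}, 37(1):79--100, 1988.

\bibitem{Kaz24}
A.~Kaznatcheev.
Local search for valued constraint satisfaction parameterized by treedepth.
arXiv:2405.12410, revised 2026.

\bibitem{Kaz26}
A.~Kaznatcheev.
Vertex cover number of valued constraints is a structural parameter for efficient local search.
arXiv:2608.06502, 2026.

\bibitem{KCJ20}
A.~Kaznatcheev, D.~A. Cohen, and P.~G. Jeavons.
Representing fitness landscapes by valued constraints to understand the complexity of local search.
\emph{Journal of Artificial Intelligence Research}, 69:1077--1102, 2020.

\bibitem{KM24}
A.~Kaznatcheev and M.~van Marle.
Exponential steepest ascent from valued constraint graphs of pathwidth four.
arXiv:2405.12906, 2024.

\bibitem{KV26}
A.~Kaznatcheev and W.~Volgering.
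All ascents exponential from valued constraint graphs of pathwidth three.
arXiv:2601.16156, 2026.

\bibitem{Lam14}
M.~Lampis.
Model checking lower bounds for simple graphs.
\emph{Logical Methods in Computer Science}, 10(1), 2014.

\bibitem{MS23}
L.~Michel and A.~Scott.
Superpolynomial smoothed complexity of 3-FLIP in Local Max-Cut.
arXiv:2310.19594, 2023.

\bibitem{MDT10}
B.~Monien, D.~Dumrauf, and T.~Tscheuschner.
Local search: Simple, successful, but sometimes sluggish.
In \emph{Proc.\ ICALP}, 2010.

\bibitem{MT10}
B.~Monien and T.~Tscheuschner.
On the power of nodes of degree four in the local max-cut problem.
In \emph{Proc.\ CIAC}, 2010.

\bibitem{PSY90}
C.~H. Papadimitriou, A.~A. Sch\"affer, and M.~Yannakakis.
On the complexity of local search.
In \emph{Proc.\ STOC}, 1990.

\bibitem{RRSS14}
F.~Reidl, P.~Rossmanith, F.~S\'anchez Villaamil, and S.~Sikdar.
A faster parameterized algorithm for treedepth.
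In \emph{Proc.\ ICALP}, 2014.

\bibitem{Sau72}
N.~Sauer.
On the density of families of sets.
\emph{Journal of Combinatorial Theory, Series A}, 13:145--147, 1972.

\bibitem{SY91}
A.~A. Sch\"affer and M.~Yannakakis.
Simple local search problems that are hard to solve.
\emph{SIAM Journal on Computing}, 20(1):56--87, 1991.

\bibitem{Wro18}
M.~Wrochna.
Reconfiguration in bounded bandwidth and tree-depth.
\emph{Journal of Computer and System Sciences}, 93:1--10, 2018.

\end{thebibliography}
\end{document}
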